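\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\pref}[1]{\textup{(\ref{#1})}}
\newcommand{\Case}[2]{\par\medskip\noindent\textbf{Case #1.} \textit{#2}}
\newcommand{\Step}[2]{\par\smallskip\noindent\textbf{Step #1.} \textit{#2}}

\begin{document}

\title[Unstable circulants of valency at most 7]{A short proof of Wilson's conjecture for \\ circulant graphs of valency at most 7}
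\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A graph $X$ is \emph{unstable} if its canonical double cover $X \times K_2$ has more automorphisms than the two factors supply. Hujdurovi\'c, Mitrovi\'c, and Morris proved that every nontrivially unstable circulant graph of valency at most~$7$ satisfies one of four conditions of S.\,Wilson. We give a short, self-contained proof that needs no computer and also recovers the classification of these graphs. Instability produces two characters that agree on the Schur ring of the double cover, and three power sums then recover most of the connection set.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X = \Cay(\ZZ_n, S)$ is a circulant graph. Thus $S = -S$ is a subset of $\ZZ_n \setminus \{0\}$, and two elements of~$\ZZ_n$ are adjacent when their difference is in~$S$.

\begin{defn}[\cite{MSS,Wilson}]
The \emph{canonical double cover} $BX$ has vertex set $\ZZ_n \times \ZZ_2$, with an edge joining $(v,0)$ to $(w,1)$ whenever $w - v \in S$. We call $X$ \emph{unstable} if $\Aut BX$ is larger than its obvious subgroup $\Aut X \times S_2$. An unstable graph is \emph{nontrivially unstable} if it is connected, nonbipartite, and \emph{twin-free} (different vertices have different neighborhoods).
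\end{defn}

Wilson gave four sufficient conditions for instability. We state them with the corrections made in \cite{QXZ} and~\cite{HMM1}.

\begin{thm}[Wilson {\cite[Appendix~A.1]{Wilson}}, see {\cite[Thm.~1.4]{HMM1}}] \label{Wilson}
Suppose $n$ is even, and let $S_e$ and~$S_o$ be the sets of even and odd elements of~$S$. Each of the following implies that $X$ is unstable.
\begin{enumerate}
\item[\textup{(C.1)}] $S_e + h = S_e$ for some even $h \neq 0$ in~$\ZZ_n$.
\item[\textup{(C.2$'$)}] $4 \mid n$, and some odd $h \in \ZZ_n$ has these two properties: $S_o + 2h = S_o$, and $s + h \in S$ whenever $s \in S$ is congruent to $0$ or~$-h$ modulo~$4$.
\item[\textup{(C.3$'$)}] For some subgroup $H$ of\/~$\ZZ_n$, the set $R = \{\, s \in S \mid s + H \not\subseteq S \,\}$ is nonempty, and $d = \gcd(R \cup \{n\})$ has these three properties: $n/d$ is even; $r/d$ is odd for all $r \in R$; and $H \not\subseteq d\ZZ_n$ or $H \subseteq 2d\ZZ_n$.
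\item[\textup{(C.4)}] $(n/2) + mS = S$ for some unit $m$ of\/~$\ZZ_n$.
\end{enumerate}
\end{thm}

A graph satisfying one of these conditions is said to have that \emph{Wilson type}. Wilson conjectured that the four types account for all nontrivially unstable circulants. The conjecture is false in general~\cite{QXZ}, and there are counterexamples of valency~$8$ \cite[Eg.~3.10]{HMM1}. Our purpose is to give a short proof that there are none of smaller valency.

\begin{thm}[Hujdurovi\'c-Mitrovi\'c-Morris \cite{HMM2}] \label{main}
If a circulant graph of valency at most\/~$7$ is nontrivially unstable, then it satisfies \textup{(C.1)}, \textup{(C.2$'$)}, \textup{(C.3$'$)}, or \textup{(C.4)}.
\end{thm}

Like the original proof, ours identifies the graphs. Write $H_j$ for the subgroup of order~$j$ in~$\ZZ_n$ (when $j \mid n$), write $|x|$ for the order of an element~$x$, and put $z = n/2$ (when $n$ is even).

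\begin{thm} \label{list}
Let $X = \Cay(\ZZ_n,S)$ be connected, nonbipartite, and twin-free, with $|S| \le 7$. Then $X$ is unstable if and only if $n$ is even and $X$ belongs to one of the following families, each of which has the indicated Wilson type.
\begin{enumerate}
\item \label{F1} $S_e = z + H_p$, where $p \in \{3,5\}$. \hfill \textup{(C.1)}
\item \label{F2} $n = 4k$ and $S \setminus \{z\} = \{\pm c, \pm c + k, \pm c - k\}$, where $k$ is odd and $c \equiv 0 \pmod 4$. \hfill \textup{(C.2$'$)}
\item \label{F3} $S = (a + H_3) \cup (-a + H_3) \cup \{z\}$ and $|S| = 7$. \hfill \textup{(C.3$'$)}
\item \label{F4} $S = \{\pm a, \pm a + z, \pm c\}$ and $|S| = 6$, where $4$ divides~$|c|$. \hfill \textup{(C.3$'$)}
\item \label{F5} $S$ is the union of $H_8 \setminus H_4$ and a nonempty set of elements whose orders are congruent to~$2$ modulo~$4$. \hfill \textup{(C.3$'$)}
\item \label{F6} $z + mS = S$ for some unit~$m$ of\/~$\ZZ_n$. \hfill \textup{(C.4)}
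\end{enumerate}
\end{thm}

The proof in~\cite{HMM2}, which is the only earlier one we know, treats the valencies one at a time and has dozens of subcases. It uses the classification of arc-transitive circulants, results on normal Cayley graphs, the stability theorem for odd order \cite{FH,Morris}, and computer checks of small graphs. None of these is used here. Theorem~\ref{Wilson} is the only result on graph stability that we quote without proof, and it is needed only for the ``if'' direction of Theorem~\ref{list}, not for Theorem~\ref{main}.

The idea is as follows. Let $\zeta$ be a primitive $n$th root of unity. If $X$ is nontrivially unstable, then there is an integer~$m$ for which the lists $(\zeta^s)_{s \in S}$ and $(-\zeta^{ms})_{s \in S}$ have the same sum. Unless $S$ contains a coset of $H_2$ or~$H_3$, they also have the same sum of squares and the same sum of cubes. If $S$ consists of at most three pairs $\{\pm s\}$ with $s \neq -s$, then the lists must coincide up to order, and this leads to~(C.4). The other five families arise from dealing with the cosets and with the element~$z$.

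\begin{rem}
The tools have a long history. Lemma~\ref{Schur} is part of Schur's method \cite[Chap.~IV]{Wielandt}. Its multiplier statements were applied to double covers in \cite{Morris} and \cite[\S4]{HMM1}. They are also used in~\cite{HMM2}, where they restrict the orbit of an $(n/2)$-edge, as they do in our Section~\ref{OddSect}. Hujdurovi\'c and Kov\'acs~\cite{HK} formulated stability in terms of Schur rings, and Bychawski~\cite{Bychawski} built on this to settle square-free orders. Lemma~\ref{character} is an instance of the standard duality for Schur rings over abelian groups. Obtaining a multiplier from an equality of eigenvalues is familiar from the isomorphism problem for circulants \cite{ET,MPS,WZ}. The contribution of this note is to combine that lemma with power sums, in place of the analysis of individual graphs.
\end{rem}

Section~\ref{PrelimSect} sets up Schur's method, and Section~\ref{CharSect} contains the character argument. Section~\ref{OddSect} deals with the element~$z$ when the valency is odd. Section~\ref{ProofSect} proves Theorems \ref{main} and~\ref{list}, and then sorts the families by valency.

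\section{Preliminaries} \label{PrelimSect}

\subsection{Basic definitions and notation}

We use three elementary facts without comment. If $X$ is connected, then $S$ generates~$\ZZ_n$. If $X$ is twin-free, then $S + h \neq S$ for all $h \neq 0$. If $X$ is connected and nonbipartite, and $n$ is even, then $S$ has elements of both parities.

\begin{notation}
\leavevmode
\begin{enumerate}
\item Let $G = \ZZ_n \times \ZZ_2$. For $x \in \ZZ_n$ and $T \subseteq \ZZ_n$, put $\tilde x = (x,1)$ and $\wt T = T \times \{1\}$. Thus $BX = \Cay(G, \wt S)$.
\item Let $A$ be the stabilizer of the vertex $(0,0)$ in $\Aut BX$.
\item For multisets $U, V$ in~$G$ and $k \in \ZZ$, the multisets
\[ U + V = \{\, u + v \mid u \in U, \ v \in V \,\} \quad\text{and}\quad kU = \{\, ku \mid u \in U \,\} \]
are counted \emph{with multiplicity}. So is the sum $\chi(U) = \sum_{u \in U} \chi(u)$, for a character~$\chi$ of~$G$.
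\end{enumerate}
\end{notation}

\begin{defn}
A set or multiset in~$G$ is \emph{invariant} if its multiplicities are constant on each orbit of~$A$.
\end{defn}

For example, $\wt S$ is invariant. So is the underlying set of an invariant multiset, and so are unions, intersections, and differences of invariant sets.

\subsection{Schur's method}

\begin{lem}[cf.\ {\cite[Chap.~IV]{Wielandt}}] \label{Schur}
Let $U$ and~$V$ be invariant multisets, and let $p$ be a prime.
\begin{enumerate}
\item \label{S1} $\alpha(g + U) = \alpha(g) + U$ for all $\alpha \in \Aut BX$ and $g \in G$.
\item \label{S2} The multiset $U + V$ and the subgroups $\langle U \rangle$ and $\{\, g \mid g + U = U \,\}$ are invariant.
\item \label{S3} The multiplicities of $pU$ are constant modulo~$p$ on each orbit of~$A$.
\item \label{S4} Suppose $T \subseteq \ZZ_n$ and $\wt T$ is invariant. Obtain $T'$ from~$T$ by deleting every coset of~$H_p$ that is contained in~$T$. \textup(If $p \nmid n$, then $T' = T$.\textup) Then $p\wt{T'}$ is invariant.
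\end{enumerate}
\end{lem}

\begin{proof}
\pref{S1} The map $x \mapsto \alpha(g + x) - \alpha(g)$ belongs to~$A$.

\pref{S2} Let $\alpha \in A$. By~\pref{S1}, we have $\alpha(U + V) = \alpha(U) + V = U + V$. Taking repeated sums shows that $\langle U \rangle$ is invariant. If $g + U = U$, then $\alpha(g) + U = \alpha(g + U) = U$.

\pref{S3} The sum of $p$ copies of~$U$ is invariant by~\pref{S2}. Cyclic rotation divides the nonconstant $p$-tuples of members of~$U$ into classes of size~$p$, and does not change their sums. Hence $U + \cdots + U$ and $pU$ have the same multiplicities modulo~$p$.

\pref{S4} We have $p \tilde x = p \tilde y$ if and only if $p(x - y) = 0$. So the multiplicities of $p\wt{T'}$ are the least nonnegative residues modulo~$p$ of those of~$p\wt T$. Now apply~\pref{S3}.
\end{proof}

\begin{lem}[cf.\ {\cite[Lem.~2.4]{FH}}] \label{moved}
If $X$ is nontrivially unstable, then $\{\tilde 0\}$ is not invariant.
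\end{lem}

\begin{proof}
Suppose it is, and let $\alpha \in \Aut BX$. Then $\alpha(g + \tilde 0) = \alpha(g) + \tilde 0$ for all~$g$, by Lemma~\ref{Schur}\pref{S1}. Since $BX$ is connected, $\alpha$ preserves or interchanges the two sets $\ZZ_n \times \{i\}$. Hence $\alpha(x,i) = (\beta(x), i + j)$ for some $j \in \ZZ_2$ and some permutation~$\beta$, which must be an automorphism of~$X$. So $\Aut BX = \Aut X \times S_2$, a contradiction.
\end{proof}

\section{A necessary condition for instability} \label{CharSect}

\begin{notation}
Fix a primitive complex $n$th root of unity~$\zeta$. For $m \in \ZZ$, define characters of~$G$ by
\[ \chi(x,i) = \zeta^x \quad\text{and}\quad \psi_m(x,i) = (-1)^i \zeta^{mx} . \]
\end{notation}

\begin{lem} \label{character}
If $X$ is nontrivially unstable, then there is an integer~$m$ such that $\chi(U) = \psi_m(U)$ for every invariant multiset~$U$.
\end{lem}

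\begin{proof}
By Lemma~\ref{moved}, some $\alpha \in A$ moves~$\tilde 0$. Expand the function $f = \chi \circ \alpha$ as a linear combination $\sum_\psi c_\psi \psi$ of the characters of~$G$. The kernel of~$\chi$ is $\{(0,0), \tilde 0\}$, so $f(\tilde 0) \neq 1 = f(0,0)$. Hence some character with nonzero coefficient takes the value~$-1$ at~$\tilde 0$. This character is~$\psi_m$ for some~$m$.

If $U$ is invariant, then Lemma~\ref{Schur}\pref{S1} gives
\[ \sum_{u \in U} f(g + u) = \sum_{u \in U} \chi \bigl( \alpha(g) + u \bigr) = \chi(U) \, f(g) \quad \text{for all $g \in G$} . \]
Comparing the coefficients of~$\psi_m$ on the two sides yields $\psi_m(U) = \chi(U)$.
\end{proof}

\begin{lem} \label{Newton}
Let $Q = \{\pm s_1, \ldots, \pm s_r\}$ be a subset of\/~$\ZZ_n$ of cardinality $2r > 0$. If $\chi(k\wt Q) = \psi_m(k\wt Q)$ for $1 \le k \le r$, then $n$ is even and $z + mQ = Q$.
\end{lem}

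\begin{proof}
Put $u_j = \zeta^{s_j}$ and $v_j = -\zeta^{m s_j}$. The hypothesis says that
\[ \sum_{j=1}^r (u_j^k + u_j^{-k}) = \sum_{j=1}^r (v_j^k + v_j^{-k}) \quad \text{for $1 \le k \le r$} . \]
By the binomial theorem, the lists $(u_j + u_j^{-1})_{j=1}^r$ and $(v_j + v_j^{-1})_{j=1}^r$ therefore have the same first $r$ power sums. By Newton's identities, they are equal up to order. Since $u + u^{-1}$ determines $\{u, u^{-1}\}$, we obtain
\[ \{\, \zeta^s \mid s \in Q \,\} = \{\, -\zeta^{ms} \mid s \in Q \,\} . \]
In particular, $-1$ is a power of~$\zeta$. So $n$ is even and $-1 = \zeta^z$, and the conclusion follows.
\end{proof}

\section{Unstable circulants of odd valency} \label{OddSect}

The valency of~$X$ is odd exactly when $n$ is even and $z \in S$. The following result will allow us to set this element aside.

\begin{prop} \label{odd}
Let $X$ be nontrivially unstable, of odd valency at most\/~$7$. Then either $\{\tilde z\}$ is invariant, or $X$ is in family~\pref{F1} of Theorem~\ref{list}.
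\end{prop}

\begin{proof}
Let $\wt O$ be the $A$-orbit of~$\tilde z$, so $z \in O \subseteq S$. Let $q$ be the largest odd divisor of~$n$.

\Case{1}{Assume $O$ contains $z + H_p$, for some odd prime $p \mid n$.}
Let $W = S \setminus (z + H_p)$. This set consists of at most two pairs $\{\pm w\}$. All elements of $z + H_p$ have the same parity. So if $W$ has no even element, then $S_e = z + H_p$ and $W \neq \emptyset$. Then $p \le 5$, and $X$ is in family~\pref{F1}. We now suppose that $W$ has an even element~$b$, and derive a contradiction.

For any integer~$k$, the multiset $k\wt W$ consists of one or two pairs $\{g,-g\}$, so its multiplicities all lie in $\{0,1,2\}$ or all lie in $\{0,4\}$. Hence two of its multiplicities are equal if they are congruent modulo an odd prime. Since $p\wt S$ consists of $p\wt W$ and $p$~copies of~$\tilde z$, Lemma~\ref{Schur}\pref{S3} shows that $p\wt W$ is invariant. Applying it again for each prime factor of~$q/p$ (with repetition), we see that $q\wt W$ is invariant.

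If all elements of~$W$ are even, then $z$ is odd, so $n = 2q$. The underlying set of $q\wt W$ is then~$\{\tilde 0\}$, contrary to Lemma~\ref{moved}. So $W$ has an odd element~$a$. Now $q\tilde a$ generates a subgroup of index~$2$ in the Sylow $2$-subgroup $qG$ of~$G$. This subgroup does not contain $q\tilde b$, whose coordinates have opposite parity. Thus $qG = \langle q\wt W \rangle$ is invariant. It contains~$\tilde z$, and hence all of~$\wt O$. This is impossible, because $z + H_p$ has an element of order~$2p$.

\Case{2}{Assume $O$ contains no such coset.}
Let $p$ be any odd prime, and apply Lemma~\ref{Schur}\pref{S4} to~$O$. The element~$z$ is not deleted, so the resulting invariant multiset contains $p\tilde z = \tilde z$, and hence all of~$\wt O$. Therefore $O \subseteq pO$, so $pO = O$. It follows that $kO = O$ for every odd $k > 0$.

Taking $k = q$ shows that the order of each $x \in O$ is a power of~$2$. Letting $k$ vary then shows that $O$ contains all generators of~$\langle x \rangle$. Since $|O| \le 7$, the set~$O$ is one of
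\[ \{z\}, \qquad H_4 \setminus \{0\}, \qquad H_8 \setminus \{0\}, \qquad (H_8 \setminus H_4) \cup \{z\} . \]
Consider the invariant multiset $\wt O + \wt O + \wt O$. For the second and third sets, its only point outside~$\wt O$ is~$\tilde 0$, contrary to Lemma~\ref{moved}. For the fourth set, $\tilde z$ has multiplicity $1 + 3 \cdot 4 = 13$, while the other points of the orbit~$\wt O$ have multiplicity $4^2 + 3 = 19$, which is also impossible. So $O = \{z\}$.
\end{proof}

\section{Unstable circulants of valency at most 7} \label{ProofSect}

\begin{proof}[\bf Proof of Theorems \ref{main} and~\ref{list}]
($\Leftarrow$) We check that each family has the stated Wilson type, so its members are unstable by Theorem~\ref{Wilson}. This is clear for \pref{F1} and~\pref{F6}.

For~\pref{F2}, take $h = k$. The set $S_o = \{\pm c + k, \pm c - k\}$ is preserved by adding~$2k$. The elements of~$S$ congruent to $0$ or~$-k$ modulo~$4$ are $\pm c$ and $\pm c - k$, and adding~$k$ to any of them gives an element of~$S$.

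In~(C.3$'$), put $K = \langle R \rangle = d\ZZ_n$. The first two requirements on~$d$ say that $R \cap 2K = \emptyset$.
\begin{itemize}
\item For~\pref{F3}, take $H = H_3$. Then $R = \{z\}$ and $K = H_2$, so $H \not\subseteq K$.
\item For~\pref{F4}, take $H = H_2$. Then $R = \{\pm c\}$, since $X$ is twin-free. So $K = \langle c \rangle$ and $H \subseteq 2K$.
\item For~\pref{F5}, take $H = H_4$. Then $R$ consists of the (at most three) elements of~$S$ whose order is not~$8$. So $|K| \equiv 2 \pmod 4$ and $H \not\subseteq K$.
\end{itemize}
In all three cases, it is clear that $R \cap 2K = \emptyset$.

\medskip

($\Rightarrow$) Assume $X$ is nontrivially unstable and is not in family~\pref{F1}. Let
\[ T = \{\, s \in S \mid s \neq -s \,\} , \]
so $T$ is obtained from~$S$ by removing~$z$, if it is present. Then $|T| \le 6$, and Proposition~\ref{odd} shows that $\wt T$ is invariant.

Suppose $T$ contains a coset~$C$ of~$H_3$. Negation has no fixed point in~$T$ and $|C|$ is odd, so $C \neq -C$. Hence $T = C \cup (-C)$. Since $X$ is twin-free, we have $S \neq T$, so $X$ is in family~\pref{F3}. We may therefore assume that $T$ contains no coset of a subgroup of order~$3$.

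Let $P$ be the union of the cosets of~$H_2$ that are contained in~$T$ (with $P = \emptyset$ if $n$ is odd), and let $Q = T \setminus P$. Both sets are closed under negation. By Lemma~\ref{Schur}\pref{S4}, the multisets $2\wt Q$ and $3\wt T$ are invariant. So, taking $\psi = \psi_m$ from Lemma~\ref{character}, we have
\begin{equation} \label{three}
\chi(\wt T) = \psi(\wt T), \qquad \chi(2\wt Q) = \psi(2\wt Q), \qquad \chi(3\wt T) = \psi(3\wt T) .
\end{equation}

If $\wt Q$ is invariant, then so is~$3\wt Q$, by Lemma~\ref{Schur}\pref{S4}. In that case, \eqref{three} holds with $Q$ in place of~$T$. For odd~$n$ we would have $Q = S \neq \emptyset$, contradicting Lemma~\ref{Newton}. So $n$ is even.

We may also replace $T$ by~$Q$ in~\eqref{three} if $m$ is odd. Indeed, then $\chi(z,0) = \psi(z,0) = -1$, so the contributions of $s$ and $s + z$ to the first and third equations cancel, for all $s \in P$. Since $|Q| \le 6$, Lemma~\ref{Newton} now tells us:
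\begin{equation} \label{multiplier}
\text{if $m$ is odd, or $\wt Q$ is invariant, then $z + mQ = Q$.}
\end{equation}

\Case{1}{Assume $m$ is odd.}
Here $\chi(\tilde z) = -1$ and $\psi(\tilde z) = 1$, so $\{\tilde z\}$ is not invariant. Hence $S = T$, by Proposition~\ref{odd}. Since $X$ is twin-free, we have $Q \neq \emptyset$, so $|P| \le 4$.

If $|P| \le 2$, then $P$ is empty or is $\{\pm n/4\}$, so $z + mP = P$. Together with~\eqref{multiplier}, this gives $S = z + mS = m(z + S)$. As $S$ generates~$\ZZ_n$, it follows that $m$ is a unit. So $X$ is in family~\pref{F6}.

If $|P| = 4$, write $P = \{\pm a, \pm a + z\}$ and $Q = \{\pm c\}$. By~\eqref{multiplier}, we have $z = (m \pm 1)c \in \langle 2c \rangle$, so $4$ divides~$|c|$. So $X$ is in family~\pref{F4}.

\Case{2}{Assume $m$ is even and $\wt Q$ is invariant.}
By~\eqref{multiplier}, we have $m(z + Q) = mQ = z + Q$. A set that is permuted by multiplication by an even integer consists of elements of odd order. Hence every element of $S \setminus P$ is the sum of~$z$ and an element of odd order. It therefore has the same parity as~$z$, and its order is congruent to~$2$ modulo~$4$. Since $S$ has elements of both parities, $P \neq \emptyset$.

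Let $H = \{\, h \in \ZZ_n \mid h + P = P \,\} \supseteq H_2$. Since $\wt P = \wt T \setminus \wt Q$ is invariant, so is $H \times \{0\}$, by Lemma~\ref{Schur}\pref{S2}. However,
\[ \chi(H_2 \times \{0\}) = 0 \neq 2 = \psi(H_2 \times \{0\}) , \]
so $H \neq H_2$. The set~$P$ is a union of cosets of~$H$, has at most six elements, and contains no coset of a subgroup of order~$3$. Hence $P$ is a single coset of~$H_4$. As $P = -P$ and $0 \notin P$, this coset is $H_8 \setminus H_4$. Finally, $S \neq P$ because $X$ is twin-free. So $X$ is in family~\pref{F5}.

\Case{3}{Assume $m$ is even and $\wt Q$ is not invariant.}
Then $P$ and~$Q$ are both nonempty, so each has two or four elements. The points of~$\wt T$ that occur in $\wt T + 2\wt Q$ form an invariant set. This set contains~$\wt Q$, because $c = -c + 2c$, and it cannot equal~$\wt Q$. So there exist $a \in P$ and $c \in Q$ such that
\begin{equation} \label{link}
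a - 2c \in T .
\end{equation}
Note that $P = \{\pm a, \pm a + z\}$, with $|P| = 2$ only if $2a = z$.

Write $[x] = \zeta^x + \zeta^{-x}$. Then $[x + z] = -[x]$, and $[x] = [y]$ only if $x = \pm y$.

\Step{1}{We have $4 \mid n$. Also, if $|P| = 4$ and $8 \nmid n$, then $|c|$ is odd.}
If $|P| = 2$, then $|a| = 4$, so $4 \mid n$. If $|P| = 4$, then $Q = \{\pm c\}$, and the first two equations of~\eqref{three} read
\[ [c] = -[mc] - 2[ma] \quad\text{and}\quad [2c] = [2mc] . \]
The second implies that $mc = \pm c + z$ or $mc = \pm c$. If $mc = \pm c + z$, then the first gives $[ma] = 0$. So the even element~$ma$ has order~$4$, and $8 \mid n$. If $mc = \pm c$, then $|c|$ is odd, because $m$ is even, and the first equation gives $ma = \pm c + z$. Since $ma$ and~$c$ are even, so is~$z$.

\Step{2}{Every element of~$Q$ is even.}
Since $4 \mid n$, the field $\QQ(\zeta)$ has an automorphism that takes $\zeta$ to $\zeta^{1 + n/2} = -\zeta$. It fixes $\psi(\wt T)$, because $m$ is even. By~\eqref{three}, it therefore fixes $\chi(\wt T) = \sum_{s \in Q} \zeta^s$. So the sum of~$\zeta^s$ over the odd elements of~$Q$ is zero. If there are any such elements, then, since $|Q| \le 4$, we obtain $[b] + [b'] = 0$ for some $b, b' \in Q$ (possibly equal). But then $b + z = \pm b' \in T$, contrary to $b \notin P$.

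\Step{3}{$X$ is in family~\pref{F2}.}
The element~$z$ and all elements of~$Q$ are even, so $a$ must be odd. Then $a - 2c$ is odd, so \eqref{link} shows that it is in~$P$. This means that
\[ 2c \in \{0, \ z, \ 2a, \ 2a + z\} . \]
We have $2c \neq 0$ because $c \in T$, and either of $2c = z$ or $2c = 2a$ would put $c$ in~$P$. So $2c = 2a + z$. In particular, $2a \neq z$, so $|P| = 4$. Writing $n = 4k$, we have $a = c \pm k$, so $k$ is odd and
\[ T = \{\pm c, \ \pm c + k, \ \pm c - k\} . \]
By Step~1, $|c|$ is odd, so $c \equiv 0 \pmod 4$. This completes the proof.
\end{proof}

For comparison with the lists in \cite[\S\S4--7]{HMM2}, we sort the families by valency.

\begin{cor}
A nontrivially unstable circulant graph~$X$ has valency at least\/~$4$. Furthermore:
\begin{itemize}
\item in valency\/~$4$, it is in family~\pref{F6};
\item in valency\/~$5$, it is $\Cay(\ZZ_8, \{\pm 1, \pm 3, 4\})$, or it is $\Cay(\ZZ_{12k}, \{\pm s, \pm 2k, 6k\})$ with $s$~odd;
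\item in valency\/~$6$, it is in family \pref{F2}, \pref{F4}, \pref{F5}, or~\pref{F6};
\item in valency\/~$7$, it is in family \pref{F1}, \pref{F2}, \pref{F3}, or~\pref{F5}.
\end{itemize}
\end{cor}

\begin{proof}
Assume $|S| \le 7$, and recall that $S$ has elements of both parities. In family~\pref{F6}, we have $z \notin S$, because $z + mz = 0$, so the valency is $4$ or~$6$. Family~\pref{F1} has valency $5$ or~$7$, and valency~$5$ requires $p = 3$, so $12 \mid n$. Family~\pref{F5} has valency at least~$5$, and equality implies $S \subseteq H_8$, so $n = 8$. Family~\pref{F2} has valency $6$ or~$7$, and the valencies of \pref{F3} and~\pref{F4} are part of their definitions.
\end{proof}

\begin{rem}
Family~\pref{F6} can also be written in terms of generators. The map $x \mapsto z + mx$ permutes the pairs $\{\pm s\}$ in~$S$. In valency~$6$ it preserves parity, because $|S_e| \neq |S_o|$, so it fixes the pair $\{\pm a\}$ whose parity differs from that of the other two. Also, for any integer~$j$, all solutions of $jx = z$ have the same parity, as one sees by projecting to the Sylow $2$-subgroup. So, after changing the signs of $m$ and the generators if necessary, the possibilities are:
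\begin{itemize}
\item $S = \{\pm a, \pm b\}$, where either $(m-1)a = (m+1)b = z$, or $b = z + ma$ and $m^2 a = \pm a$;
\item $S = \{\pm a, \pm b, \pm c\}$ with $(m-1)a = z$, where either $(m+1)b = (m+1)c = z$, or $c = z + mb$ and $m^2 b = \pm b$.
\end{itemize}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bychawski}
B.\,Bychawski:
Classification of unstable circulants of square-free order.
Preprint, 2024, arXiv:2410.00701.

\bibitem{ET}
B.\,Elspas and J.\,Turner:
Graphs with circulant adjacency matrices.
\emph{J. Combin. Theory} 9 (1970) 297--307.

\bibitem{FH}
B.\,Fernandez and A.\,Hujdurovi\'c:
Canonical double covers of circulants.
\emph{J. Combin. Theory Ser.~B} 154 (2022) 49--59.

\bibitem{HK}
A.\,Hujdurovi\'c and I.\,Kov\'acs:
Stability of Cayley graphs and Schur rings.
\emph{Electron. J. Combin.} 32 (2025), no.~2, \#P2.49.

\bibitem{HMM1}
A.\,Hujdurovi\'c, \DJ.\,Mitrovi\'c, and D.\,W.\,Morris:
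On automorphisms of the double cover of a circulant graph.
\emph{Electron. J. Combin.} 28 (2021), no.~4, \#P4.43.

\bibitem{HMM2}
A.\,Hujdurovi\'c, \DJ.\,Mitrovi\'c, and D.\,W.\,Morris:
Automorphisms of the double cover of a circulant graph of valency at most~7.
\emph{Algebr. Comb.} 6 (2023), no.~5, 1235--1271. arXiv:2108.05164.

\bibitem{MPS}
B.\,Mans, F.\,Pappalardi, and I.\,Shparlinski:
On the \'Ad\'am conjecture on circulant graphs.
In \emph{Computing and Combinatorics (COCOON '98)}, Springer, Berlin, 1998, pp.~251--260.

\bibitem{MSS}
D.\,Maru\v{s}i\v{c}, R.\,Scapellato, and N.\,Zagaglia Salvi:
A characterization of particular symmetric $(0,1)$ matrices.
\emph{Linear Algebra Appl.} 119 (1989) 153--162.

\bibitem{Morris}
D.\,W.\,Morris:
Stability of Cayley graphs on abelian groups of odd order.
arXiv:2010.05285.

\bibitem{QXZ}
Y.-L.\,Qin, B.\,Xia, and S.\,Zhou:
Stability of circulant graphs.
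\emph{J. Combin. Theory Ser.~B} 136 (2019) 154--169.

\bibitem{WZ}
D.\,Wiedemann and M.\,E.\,Zieve:
Equivalence of sparse circulants: the bipartite \'Ad\'am problem.
Preprint, 2007, arXiv:0706.1567.

\bibitem{Wielandt}
H.\,Wielandt:
\emph{Finite Permutation Groups}.
Academic Press, New York, 1964.

\bibitem{Wilson}
S.\,Wilson:
Unexpected symmetries in unstable graphs.
\emph{J. Combin. Theory Ser.~B} 98 (2008) 359--383.

\end{thebibliography}

\end{document}
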